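# Automorphic Lie algebras of modular type for arbitrary representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knibbeler, Lombardo and Veselov proved that the Lie algebra of $\mathfrak g$-valued modular forms is a current algebra when the representation $\rho:\Gamma\to\operatorname{Aut}\mathfrak g$ extends to $\mathrm{SL}_2(\mathbb C)$. We remove this hypothesis. We classify the weakly holomorphic algebras by a topological invariant, apart from one family with $\mathfrak g=\mathfrak{sl}_2$, where we show that moduli occur. For every $\rho$, we give necessary and sufficient conditions for both graded isomorphisms of Knibbeler, Lombardo and Veselov. For $\mathrm{SL}_2(\mathbb Z)$, the weakly holomorphic isomorphism holds exactly when $\rho$ is inner, and the holomorphic one exactly when $\rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is unipotent.

## 1. Introduction

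Let $\mathfrak g$ be a complex simple Lie algebra and $G=(\operatorname{Aut}\mathfrak g)^0$. Let $\tilde G$ be the simply connected cover of $G$, with centre $Z$. Let $\Gamma\subset\mathrm{SL}_2(\mathbb R)$ be a discrete subgroup of finite covolume with at least one cusp. Write $j(\gamma,\tau)=c\tau+d$ and $(f|_kg)(\tau)=j(g,\tau)^{-k}f(g\tau)$.

For a finite-dimensional representation $\sigma:\Gamma\to\mathrm{GL}(V)$, consider holomorphic maps $f:\mathbb H\to V$ with $f|_k\gamma=\sigma(\gamma)f$ for all $\gamma\in\Gamma$. As in [KLV], we write $f\in M_k^!(\sigma)$ if $\|f|_kg\|\le Ce^{C|\tau|}$ for large $\operatorname{Im}\tau$, whenever $g\infty$ is a cusp. We write $f\in M_k(\sigma)$ if the bound can be taken to be $C|\tau|^C$. Let $R=M_*^!(\Gamma)$ and $M=M_*(\Gamma)$ be the graded rings of scalar forms.

A homomorphism $\rho:\Gamma\to\operatorname{Aut}\mathfrak g$ gives graded Lie algebras
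$$L^!(\rho)=\bigoplus_k M_k^!(\rho),\qquad L(\rho)=\bigoplus_kM_k(\rho)$$
over $R$ and $M$. We call $\rho$ *inner* if $\rho(\Gamma)\subset G$. Every $\mathbb Z$-grading of $\mathfrak g$ comes from a cocharacter $\lambda$ of $G$, with $\lambda(t)=t^k$ in degree $k$. We denote this graded algebra by $\mathfrak g^\lambda$.

### Previous results

**Theorem** ([KLV, Theorem 1.1]). *Suppose $\Gamma$ has finite index in $\mathrm{SL}_2(\mathbb Z)$ and $\rho$ is restricted from a representation $\mathrm{SL}_2(\mathbb C)\to G$. Then, for the induced grading, there are graded isomorphisms*
$$L^!(\rho)\cong\mathfrak g^\lambda\otimes R,\tag{1}$$
$$L(\rho)\cong\mathfrak g^\lambda\otimes M.\tag{2}$$

For given $\mathfrak g$ and $\Gamma$, this covers finitely many conjugacy classes of $\rho$. Other representations are left open in [KLV, §10], and to my knowledge the hypothesis has not been weakened since. The later uniform construction on the Riemann sphere [Kn] makes the same assumption. The classifications on tori [KLO, LO] concern finite groups.

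For general representations, the module structure has been studied extensively [MM, KM, CF, Go, LWZ], but those results do not address the bracket. The model for a complete answer is Kac's theorem that a twisted loop algebra depends only on the outer class of the twisting automorphism [Ka, Chapter 8].

### New results

Put $\theta=\rho(-I)$ if $-I\in\Gamma$, and $\theta=1$ otherwise. Let $K$ be the identity component of the centralizer of $\theta$ in $G$. Call $\rho$ *dihedral* if $\mathfrak g=\mathfrak{sl}_2$ and $\rho(\Gamma)\not\subset K$. In that case $\theta\neq1$, $K$ is a torus, and $\rho(\Gamma)$ lies in its normalizer.

Let $\tilde\Gamma$ be the preimage of $\Gamma$ in the universal cover of $\mathrm{SL}_2(\mathbb R)$. A pinning gives an extension
$$1\to Z\to\tilde G\rtimes\operatorname{Out}\mathfrak g\to\operatorname{Aut}\mathfrak g\to1.$$
Let $\bar\rho:\Gamma\to\operatorname{Out}\mathfrak g$ be induced by $\rho$. Let $o(\rho)\in H^2(\tilde\Gamma,Z)$ be the obstruction to lifting $\tilde\Gamma\to\operatorname{Aut}\mathfrak g$ through this extension, where $\tilde\Gamma$ acts on $Z$ through $\bar\rho$. The *type* of $\rho$ is the pair $(\bar\rho,o(\rho))$ up to conjugation by $\operatorname{Out}\mathfrak g$. There are finitely many types.

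**Theorem A.** *Let $\rho,\rho':\Gamma\to\operatorname{Aut}\mathfrak g$ be homomorphisms, with $\rho$ not dihedral. The following are equivalent.*

- *(a) $L^!(\rho)\cong L^!(\rho')$ as Lie algebras over $R$.*
- *(b) The associated Lie algebra bundles on $\Gamma\backslash\mathrm{SL}_2(\mathbb R)$ are topologically isomorphic.*
- *(c) $\rho$ and $\rho'$ have the same type.*

The dihedral exception is necessary (Proposition 4.1).

**Corollary 1.**

1. *For any $\rho$, we have $L^!(\rho)\cong\mathfrak g\otimes R$, over $R$ or merely over $\mathbb C$, if and only if $\rho$ lifts to a homomorphism $\tilde\Gamma\to\tilde G$. For $G_2$, $F_4$ and $E_8$ this always holds.*
2. *If $\Gamma$ is torsion-free, the $R$-isomorphism classes of the algebras $L^!(\rho)$ correspond bijectively to conjugacy classes of homomorphisms $\Gamma\to\operatorname{Out}\mathfrak g$.*
3. *For $\Gamma=\mathrm{SL}_2(\mathbb Z)$, the number of $R$-isomorphism classes is as follows.*

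| $\mathfrak g$ | number of classes |
|---|---|
| $\operatorname{Out}\mathfrak g=1$ | 1 |
| $A_n$ with $n\ge2$, $3\nmid n+1$; $D_n$ with $n\ge5$ | 2 |
| $A_{3n-1}$, $E_6$ | 3 |
| $D_4$ | 6 |

The next two theorems take the grading into account.

**Theorem B.** *For any $\Gamma$, $\rho$ and $\lambda$, the graded isomorphism (1) exists if and only if $\rho(\Gamma)\subset K$ and, after conjugation by $\operatorname{Aut}\mathfrak g$, $\lambda$ is a cocharacter of $K$ such that:*

- *(i) $\rho(\gamma)$ is conjugate in $K$ to $\lambda(j(\gamma,\tau))^{-1}$ whenever $\gamma\in\Gamma$ fixes $\tau\in\mathbb H$;*
- *(ii) for each character $\chi$ of $K$, some form in $M^!_{\langle\chi,\lambda\rangle}(\chi\circ\rho)$ has no zeros on $\mathbb H$.*

*Condition (ii) is automatic if $K$ is semisimple, and follows from (i) if $\Gamma$ has genus zero.*

**Corollary 2.** *If $\Gamma=\mathrm{SL}_2(\mathbb Z)$ or $\Gamma$ is torsion-free, then (1) holds for some $\lambda$ if and only if $\rho$ is inner. In the torsion-free case it then holds for every $\lambda$. In particular, in that case $M_0^!(\rho)\cong\mathfrak g\otimes M_0^!(\Gamma)$.*

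Call $\rho$ *cusp-unipotent* if it sends unipotent elements to unipotent elements.

**Theorem C.** *Let $\Gamma$ have finite index in $\mathrm{SL}_2(\mathbb Z)$.*

1. *The graded isomorphism (2) exists for some $\lambda$ if and only if $\rho$ is cusp-unipotent and $L(\rho)$ is a free $M$-module.*
2. *Fix $\mathfrak g$. Every cusp-unipotent $\rho$ satisfies (2) for some $\lambda$ if and only if $M$ is a polynomial ring.*

The groups with polynomial $M$ are listed in [BKMS]. They include $\mathrm{SL}_2(\mathbb Z)$, $\Gamma_0(2)$, $\Gamma(2)$ and $\Gamma(3)$. For $\Gamma(3)$, any four unipotent elements of $G$ with product $1$ define a cusp-unipotent representation.

Theorem A rests on a vanishing theorem.

**Theorem D.** *Let $P$ be a smooth connected affine complex surface with a $\mathbb G_m$-action without fixed points. Let $\mathcal G$ be a simply connected, absolutely almost simple group scheme over $P$ that is isotropic over $\mathbb C(P)$. Then every $\mathcal G$-torsor over $P$ is trivial.*

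For $P=\mathbb G_m^2$ this follows from Stavrova's work [Sta]. The use of torsors to study such Lie algebras follows Gille and Pianzola [GP]. Our patching arguments go back to Seshadri [Se] and Harder [Ha]. For related results on curves, see [He, MT].

## 2. Modular forms as sections over a surface

Let $X=\mathbb H\times\mathbb C^\times$, with the action $\gamma(\tau,w)=(\gamma\tau,w/j(\gamma,\tau))$. Equivariantly, $X\cong\mathrm{SL}_2(\mathbb R)\times\mathbb R_{>0}$. Hence $\Gamma$ acts freely and $\pi_1(\Gamma\backslash X)=\tilde\Gamma$. We identify a form $f$ of weight $k$ with the equivariant function $f(\tau)w^k$.

The following dictionary is standard; compare [CF].

**Lemma 2.1.** *The scheme $P=\operatorname{Spec}R$ is a smooth affine surface with $P(\mathbb C)=\Gamma\backslash X$. For each $\sigma$, the module $M_*^!(\sigma)$ consists of the sections of an algebraic vector bundle on $P$ with analytification $\Gamma\backslash(X\times V)$. This construction is exact and respects tensor products.*

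*Proof.* First let $\Gamma$ be torsion-free, and let $Y=\Gamma\backslash\mathbb H$, a smooth affine curve. The stabilizer of a cusp is generated by some $\gamma=\varepsilon g\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)g^{-1}$, with $\varepsilon=\pm1$ and $h>0$. Choose $\Xi$ with $e^{2\pi i\Xi}=\varepsilon^k\sigma(\gamma)$. Then
$$\tilde f=e^{-2\pi i\tau\Xi/h}\,f|_kg\tag{3}$$
is a function of $q=e^{2\pi i\tau/h}$. Exponential growth of $f$ means that $\tilde f$ is meromorphic at $q=0$.

These trivializations extend the bundle with automorphy factor $j^k\sigma$ over the cusps. By GAGA it is algebraic, and $M_k^!(\sigma)$ is its space of regular sections over $Y$. The algebraic structure over $Y$ is independent of $\Xi$, functorial, and compatible with tensor products. For trivial $\sigma$ we obtain the powers of a line bundle, and $P$ is the corresponding $\mathbb G_m$-torsor. The lemma follows by pullback to $P$.

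In general, choose a torsion-free normal subgroup $\Gamma_1$ of finite index. The group $\Gamma/\Gamma_1$ acts freely on $\Gamma_1\backslash X$, so Galois descent applies. ∎

Consequently, a homomorphism from $\Gamma$ to a linear algebraic group $H$ defines an algebraic $H$-torsor $\Gamma\backslash(X\times H)$ on $P$. The grading corresponds to the action $t(\tau,w)=(\tau,tw)$, which lifts to this torsor. The stabilizer in $\mathbb G_m$ of a point over $\tau$ is the finite cyclic group $\{j(\gamma,\tau):\gamma\in\Gamma,\ \gamma\tau=\tau\}$.

## 3. Proof of Theorem D

For a parabolic subgroup $Q$ of a reductive group over a ring $D$, let $E_Q(D)$ be the group generated by the $D$-points of the unipotent radicals of $Q$ and of an opposite parabolic. It does not depend on the choice of opposite. These radicals are isomorphic, as schemes, to vector bundles [SGA3, XXVI].

We use four published results.

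- **(F1)** Over the function field of a complex curve, connected reductive groups are quasi-split and their torsors are trivial [Ste].
- **(F2)** Over the function field of a complex surface, torsors under semisimple simply connected groups are trivial [CGP, dJHS].
- **(F3)** Let $k$ be a field of characteristic zero. Let $\mathcal G$ be an absolutely almost simple group scheme over $k[u^{\pm1}]$, isotropic over $k(u)$. Then $\mathcal G$ has a proper parabolic subgroup, and every $\mathcal G$-torsor that is trivial over $k(u)$ is trivial [Sta, Theorem 1.2].
- **(F4)** If an absolutely almost simple group scheme over a ring $D$ contains $\mathbb G_m^2$, then $E_Q(D)$ is the same for all fibrewise proper parabolic subgroups $Q$ [PS, Theorem 1].

**Lemma 3.1.** *Let $S$ be a noetherian domain, let $0\ne a\in S$, and let $\hat S$ be the $a$-adic completion. Let $J$ be an affine $S$-scheme of finite type. Suppose a group scheme over $S[1/a]$ acts on $J_{S[1/a]}$, and has subgroups $U_i$ that are isomorphic as schemes to vector bundles. Suppose $x\in J(S[1/a])$ and $xe\in J(\hat S)$, where $e$ is a product of elements of the groups $U_i(\hat S[1/a])$. Then $J(S)\ne\emptyset$.*

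*Proof.* Give $\hat S[1/a]$ the topology defined by the $a^n\hat S$. Then $\hat S$ is open and $S[1/a]$ is dense. Write $e=u_1\cdots u_m$. The map $(u_1,\dots,u_m)\mapsto xu_1\cdots u_m$ is continuous, so we may take all $u_i$ to be defined over $S[1/a]$. The resulting point has coordinates in $S[1/a]\times_{\hat S[1/a]}\hat S=S$. ∎

**Lemma 3.2.** *Let $O=\mathbb C[s^{\pm1}][[\pi]]$ and $D=O[1/\pi]$. Let $\mathcal G$ be a simply connected, absolutely almost simple group scheme over $O$. Then every $\mathcal G$-torsor over $O$ is trivial, and*
$$\mathcal G(D)=E_Q(D)\,\mathcal G(O)$$
*for every proper parabolic subgroup $Q$ of $\mathcal G_D$.*

*Proof.* By (F1) and properness of the scheme of Borel subgroups, $\mathcal G$ has a Borel subgroup modulo $\pi$. By (F1) and (F3), torsors are trivial modulo $\pi$. Borel subgroups and sections of torsors lift to $O$ by smoothness and completeness. This proves the first assertion and gives a Borel subgroup $B$, with a maximal torus $\mathbb T\subset B$.

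The connected finite étale covers of $O$ are $O_n=\mathbb C[v^{\pm1}][[\pi]]$, where $v^n=s$. They have trivial Picard groups, so $\mathcal G$ is a standard quasi-split form [SGA3, XXIV.3]. Each Galois orbit of simple roots gives a subgroup $\mathcal G_i$, which is either $\operatorname{Res}_{O_n/O}\mathrm{SL}_2$ or the quasi-split $\mathrm{SU}_3$ for $O_2/O$. The torus $\mathbb T$ is the product of their diagonal tori. Put $D_n=O_n[1/\pi]$ and $k=\operatorname{Frac}D$.

*Step 1: division with remainder.* Let $\mathfrak m\subset\mathbb C(v)((\pi))$ consist of the series whose coefficients are regular at $v=0$ and vanish at $v=\infty$. It is closed under multiplication and under $v\mapsto-v$. Partial fractions give
$$\mathbb C(v)((\pi))=D_n\oplus\mathfrak m.$$
For a nonzero series $f$ with leading coefficient $f_0\in\mathbb C(v)$, put $\ell(f)=-\operatorname{ord}_0f_0-\operatorname{ord}_\infty f_0$. Then $\ell(ff')=\ell(f)+\ell(f')$. We have $\ell\ge0$ on $D_n\setminus\{0\}$ and $\ell<0$ on $\mathfrak m\setminus\{0\}$.

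*Step 2: the elementary subgroup of $\mathcal G_i(D)$ is transitive on the $k$-points of the flag variety of $\mathcal G_i$.* For $\mathrm{SL}_2(D_n)$ this is the Euclidean algorithm given by Step 1.

For $\mathrm{SU}_3$, use the form $x\bar z+z\bar x-y\bar y$, where $\bar v=-v$. The points of the flag variety are the isotropic lines. One unipotent radical consists of the maps
$$n(a,b):(x,y,z)\mapsto(x,\ y+ax,\ z+\bar ay+bx),\qquad b+\bar b=a\bar a.$$
The opposite radical is obtained by exchanging $x$ and $z$.

Take an isotropic vector in $D_2^3$ with $x\ne0$. Applying a suitable $n(a,a\bar a/2)$, arrange that $y/x\in\mathfrak m$. Write $z/x=-b+m$ with $b\in D_2$ and $m\in\mathfrak m$. Isotropy gives
$$z/x+\overline{z/x}=(y/x)\overline{(y/x)}\in\mathfrak m,$$
so $b+\bar b=0$. After applying $n(0,b)$, either $z=0$ or $\ell(z)<\ell(x)$.

Alternate the roles of $x$ and $z$. After finitely many steps we reach the line through $(1,0,0)$ or the line through $(0,0,1)$. The elements $n(0,b)$ and their opposites generate a copy of $\mathrm{SL}_2(D)$, which moves one of these lines to the other.

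*Step 3: $E_B(D)$ is transitive on $(\mathcal G/B)(k)$.* Take a point in the relative Bruhat cell of $w\ne1$. Write $w=r_iw'$, with $r_i$ a simple reflection and $w'$ shorter than $w$. The point is $pw'B$ for some $p\in\mathcal G_i(k)B(k)$. By Step 2, $p=eb$ with $e\in E_B(D)$ and $b\in B(k)$. Thus $e^{-1}$ moves the point into the cell of $w'$, and we conclude by induction.

It follows that $\mathcal G(D)=E_B(D)B(D)=E_B(D)\mathbb T(D)$. Now $\mathbb T(D)$ is a product of groups $D_n^\times=\pi^{\mathbb Z}O_n^\times$. In each factor, $\pi$ corresponds to $\operatorname{diag}(\pi,\pi^{-1})$ or $\operatorname{diag}(\pi,1,\pi^{-1})$. This lies in one of the copies of $\mathrm{SL}_2(D)$ above, and is therefore elementary. Hence $\mathcal G(D)=E_B(D)\mathcal G(O)$.

*Step 4: $E_Q(D)=E_B(D)$.* If there are at least two orbits of simple roots, this is (F4). Otherwise $Q$ is a Borel subgroup. By Step 3 it equals $eBe^{-1}$ for some $e\in E_B(D)$, and the equality follows. ∎

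*Proof of Theorem D.* Write $P=\operatorname{Spec}R$, with $R$ graded by the action. Put $A=R_0$ and $F=\operatorname{Frac}A$. All orbits are isomorphic to $\mathbb G_m$, so all are closed. Thus $\operatorname{Spec}A$ is a smooth affine curve, and the reduced fibres of $P\to\operatorname{Spec}A$ are the orbits.

The ring $R$ has nonzero elements of both positive and negative degree. Every nonzero homogeneous element is therefore invertible in $R\otimes_AF$, and
$$R\otimes_AF=F[u^{\pm1}]\tag{4}$$
for some homogeneous $u$ of positive degree.

Let $J$ be a $\mathcal G$-torsor. By (F2) and (F3), there is a nonzero $a\in A$ such that, over $R[1/a]$, the torsor has a section $x$ and $\mathcal G$ has a proper parabolic subgroup $Q$.

The zero set of $a$ is a finite disjoint union of orbits. Each is a smooth curve $\operatorname{Spec}\mathbb C[s^{\pm1}]$ with trivial normal bundle. Lifting $s$ and a generator of the conormal module identifies the completion of $R$ along that orbit with $O$. In this completion, $a$ is a unit times a positive power of $\pi$. So $\hat R$ is a finite product of copies of $O$, and $\hat R[1/a]$ is the corresponding product of copies of $D$.

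By Lemma 3.2, $J$ has a section over $\hat R$. Write it as $xg$ with $g\in\mathcal G(\hat R[1/a])$. By the same lemma, $g=eg'$ with $e\in E_Q(\hat R[1/a])$ and $g'\in\mathcal G(\hat R)$. Then $xe\in J(\hat R)$, and Lemma 3.1 gives $J(R)\neq\emptyset$. ∎

## 4. The ungraded classification

We return to $R=M_*^!(\Gamma)$ and keep the notation $A,F,u$. The degree $\epsilon$ of $u$ is the order of the generic stabilizer. Thus $\epsilon=2$ if $-I\in\Gamma$, and $\epsilon=1$ otherwise.

*Proof of Theorem A.* The equality $(\bar\rho,o(\rho))=(\bar\rho',o(\rho'))$ is equivalent to the existence of a map $c:\tilde\Gamma\to\tilde G$ such that
$$c(\gamma)\text{ lifts }\rho'(\gamma)\rho(\gamma)^{-1},\qquad c(\gamma\delta)=c(\gamma)\cdot{}^{\rho(\gamma)}c(\delta).\tag{5}$$
Indeed, set-theoretic lifts $r$ and $r'=cr$ of $\rho$ and $\rho'$ have the same $2$-cocycle exactly when the second identity holds.

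(a)⇒(b) follows from Lemma 2.1.

(b)⇒(c). A topological isomorphism gives a continuous map $\Phi:X\to\operatorname{Aut}\mathfrak g$ with $\Phi(\gamma x)=\rho'(\gamma)\Phi(x)\rho(\gamma)^{-1}$. After conjugating $\rho'$, we may assume that $\Phi$ takes values in $G$. Lift it to $\tilde\Phi:\tilde X\to\tilde G$ on the universal cover, and define $c$ by
$$\tilde\Phi(\gamma x)=c(\gamma)\cdot{}^{\rho(\gamma)}\tilde\Phi(x).$$
Since $Z$ is finite, $c(\gamma)$ is independent of $x$. It satisfies (5).

(c)⇒(a). After conjugating $\rho'$, choose $c$ as in (5). Put $\mathcal L=L^!(\rho)$ and $\mathcal L'=L^!(\rho')$. Let $\mathcal G$ be the simply connected cover of the group scheme $\operatorname{Aut}(\mathcal L)^0$, so that $\mathcal G(\mathbb C)=\Gamma\backslash(X\times\tilde G)$. Define
$$J=\tilde\Gamma\backslash(\tilde X\times\tilde G),\qquad\gamma(x,g)=(\gamma x,\ c(\gamma)\cdot{}^{\rho(\gamma)}g).$$
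Right multiplication makes $J$ an analytic $\mathcal G$-torsor. It is a finite covering space of a component of the algebraic variety $\operatorname{Isom}(\mathcal L,\mathcal L')$.

By the Riemann existence theorem, $J$ is algebraic. The action of $\mathcal G$ is also algebraic, because it lifts an algebraic map through a finite étale cover. A section of $J$ gives an isomorphism $\mathcal L\cong\mathcal L'$. By Theorem D, it remains to prove that $\mathcal G$ is generically isotropic.

The algebra $(\mathcal L\otimes_AF)/(u-1)$ is a $\mathbb Z/\epsilon$-graded $F$-form of $\mathfrak g$. Its degree-zero part is $\mathcal L_0\otimes_AF$, which is therefore reductive. If this part is nonabelian, it contains $\mathfrak{sl}_2(F)$ by (F1), and $\mathcal G$ is generically isotropic.

The fixed algebra of an automorphism of $\mathfrak g$ of order at most two is reductive in $\mathfrak g$. By the Iwasawa decomposition, its dimension is at least the number of positive roots. If $\operatorname{rank}\mathfrak g\ge2$, this exceeds the rank, so the fixed algebra is nonabelian.

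Now let $\mathfrak g=\mathfrak{sl}_2$. If $\theta=1$, the $\mathbb Z/\epsilon$-grading is trivial and we are done. If $\theta\ne1$, then $\rho(\Gamma)$ lies in the torus $K$, because $\rho$ is not dihedral. So $K\cong\mathbb G_m$ acts faithfully on $\mathcal L$, and again $\mathcal G$ is isotropic. ∎

*Proof of Corollary 1.* (1) Over $R$, apply Theorem A to the trivial representation and $\rho$.

For the statement over $\mathbb C$, note that $L^!(\rho)$ is perfect. Every element of its centroid is therefore $R$-linear, and is scalar on each fibre by Schur's lemma. So the centroid is $R$. A $\mathbb C$-isomorphism with $\mathfrak g\otimes R$ is thus semilinear over an automorphism $\alpha$ of $R$. Composing with $1\otimes\alpha^{-1}$ makes it $R$-linear.

(2) Here $\Gamma$ is free, so $o(\rho)=0$. No representation is dihedral, and every $\bar\rho$ occurs.

(3) Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $U=\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$. Then $\Gamma=\langle S,U\mid S^2=U^3,\ S^4=1\rangle$ and $\tilde\Gamma=\langle a,b\mid a^2=b^3\rangle$. If $\rho$ is inner, each of $\rho(S),\rho(U)$ lies in a maximal torus of $G$. That torus contains $\theta$, so it lies in $K$. Hence
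$$\rho(\mathrm{SL}_2(\mathbb Z))\subset K\quad\text{for every inner }\rho.\tag{6}$$
In particular, no representation is dihedral, and we only have to count the types that occur.

Choose lifts $\tilde a,\tilde b\in\tilde G\rtimes\operatorname{Out}\mathfrak g$ of $\rho(S),\rho(U)$. For fixed $\bar\rho$, condition (5) says that two representations give the same class
$$\tilde a^2\tilde b^{-3}\in Z/\big((1+a)Z+(1+b+b^2)Z\big),\tag{7}$$
where $Z$ is written additively. The zero class is realized by diagram automorphisms. Since $\operatorname{Out}\mathfrak g\subset S_3$, we have $\bar\rho(S)^2=\bar\rho(U)^3=1$. Up to conjugacy, $\bar\rho$ is determined by the orders of these two elements.

- *Orders $(1,1)$.* The group in (7) vanishes, so there is one type.
- *Orders $(2,1)$.* The group vanishes except for $A_{3n-1}$ and $E_6$. There it is $\mathbb Z/3$, with two orbits under $\operatorname{Out}\mathfrak g$. Both occur: take $\tilde a$ to be the diagram involution and $\tilde b\in\tilde G$ to be a cube root of a central element.
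- *Orders $(1,3)$, for $D_4$.* The group is $Z=(\mathbb Z/2)^2$, with two orbits under triality. Both occur: take $\tilde b$ to be a diagram triality and $\tilde a\in\tilde G$ to be a square root of a central element.
- *Orders $(2,3)$, for $D_4$.* The group is $\mathbb Z/2$. We realize its nonzero class next.

Let $\alpha=e_1+e_2$ be the highest root, which is fixed by the diagram automorphisms. Choose $g\in\tilde G$ conjugating $\alpha^\vee$ to $\beta^\vee$, where $\beta=e_1-e_2$. The element $z=\beta^\vee(-1)\alpha^\vee(-1)$ is central and nontrivial. Choose a diagram involution $\sigma$ that moves $z$, and a diagram triality $\nu$. Then
$$\tilde a=g\sigma\alpha^\vee(i)g^{-1},\qquad\tilde b=\nu\alpha^\vee(-1)$$
define a representation of $\Gamma$ with $\tilde a^2\tilde b^{-3}=z\notin(1+\sigma)Z$. Adding up the cases gives the table. ∎

The dihedral case is analogous to the anisotropic examples in [GP].

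**Proposition 4.1.** *Every $R$-isomorphism between algebras $L^!(\rho)$ with dihedral $\rho$ preserves weights. For $\Gamma=\pm\Gamma(3)$, these algebras fall into uncountably many $R$-isomorphism classes.*

*Proof.* Let $\kappa$ be the Killing form, and let $x\ne0$ be homogeneous. In even weight, $x$ takes values in $\operatorname{Lie}K$. In odd weight, it takes values in the sum of the two root spaces. Both components are then nonzero, because some $\rho(\gamma)$ exchanges the root spaces. In either case $\kappa(x,x)\ne0$.

For arbitrary $x\neq0$, the highest and lowest weights of $\kappa(x,x)$ are therefore twice those of $x$. Isomorphisms preserve $\kappa$, so they preserve weights.

Let $C_1$ be the genus-one double cover of the modular curve $X(3)=\mathbb P^1$ branched at the four cusps. The quotient of $\Gamma(3)$ by the squares of its cusp generators is $\pi_1(C_1)\rtimes\mathbb Z/2$, where $\mathbb Z/2$ acts by inversion. Fix an involution $\theta\in\mathrm{PGL}_2(\mathbb C)$. Each character $\chi:\pi_1(C_1)\to K\cong\mathbb C^\times$ then defines a dihedral representation $\rho_\chi$ with $\rho_\chi(-I)=\theta$.

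An isomorphism $L^!(\rho_\chi)\cong L^!(\rho_{\chi'})$ is given by a weakly holomorphic map $\Phi:\mathbb H\to\mathrm{PGL}_2(\mathbb C)$ with $\Phi(\gamma\tau)=\rho_{\chi'}(\gamma)\Phi(\tau)\rho_\chi(\gamma)^{-1}$. Taking $\gamma=-I$ shows that $\Phi$ takes values in one component of the normalizer of $K$. It therefore gives a meromorphic section of the flat line bundle $\chi'\chi^{\pm1}$ on $C_1$, with divisor supported at the ramification points.

Only countably many line bundles have such a section, whereas every line bundle of degree zero is flat. Hence there are uncountably many isomorphism classes. ∎

## 5. The graded weakly holomorphic isomorphism

By Lemma 2.1, a graded isomorphism $\mathfrak g^\lambda\otimes R\to L^!(\rho)$ is the same as a holomorphic map $\Phi:\mathbb H\to\operatorname{Aut}\mathfrak g$, of exponential growth at the cusps, with
$$\Phi(\gamma\tau)=\rho(\gamma)\Phi(\tau)\lambda(j(\gamma,\tau)).\tag{8}$$

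*Proof of Theorem B. Necessity.* Multiplying $\Phi$ on the right by a constant and conjugating $\lambda$, arrange that $\Phi$ equals $1$ at some point. If $-I\in\Gamma$, equation (8) gives $\theta=\lambda(-1)$ and shows that $\Phi$ commutes with $\theta$. In all cases, connectedness shows that $\Phi$ and $\lambda$ take values in $K$. By (8), so does $\rho$. Evaluating (8) at a fixed point gives (i), and $\chi\circ\Phi$ gives (ii).

*Sufficiency.* Give the $K$-torsor $\mathcal E=\Gamma\backslash(X\times K)$ the $\mathbb G_m$-action
$$t(\tau,w,g)=(\tau,tw,g\lambda(t)).$$
Its equivariant algebraic sections have the form $\Phi(\tau)\lambda(w)$, with $\Phi$ as in (8).

For an $A$-algebra $A'$, let $J(A')$ be the set of equivariant sections of $\mathcal E$ over $R\otimes_AA'$. The coordinate ring of $\mathcal E$ is a finitely presented graded $R$-algebra, and each $R_k$ is a finitely generated projective $A$-module. Thus $J$ is an affine $A$-scheme of finite type. We must show that $J(A)\neq\emptyset$.

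*Local points.* If $\gamma\tau=\tau$, the stabilizer element $j(\gamma,\tau)^{-1}$ acts on the fibre of $\mathcal E$ by
$$g\mapsto\rho(\gamma)^{-1}g\,\lambda(j(\gamma,\tau))^{-1}.$$
By (i), applied to a generator, the stabilizer has a fixed point. So $\mathcal E$ has an equivariant section over each orbit in $P$. Since $\mathcal E$ is smooth and $\mathbb G_m$ is linearly reductive, this section lifts equivariantly to all infinitesimal neighbourhoods. Hence $J(\hat A_y)\ne\emptyset$ for every closed point $y$ of $\operatorname{Spec}A$.

*A generic point.* Choose $0\neq a\in A$ with $R[1/a]=A[1/a][u^{\pm1}]$. Over $A[1/a]$, restriction to $u=1$ identifies $J$ with the $\mu_\epsilon$-fixed locus in $\mathcal E|_{u=1}$. If $\epsilon=2$, condition (i) gives $\lambda(-1)=\theta$, because $\theta$ is central in $K$. Therefore $\mu_\epsilon$ acts trivially, and $J$ is a $K$-torsor over $A[1/a]$. By (F1) it has a section $x$, after replacing $a$ by a multiple.

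*Patching.* Let $\mathbb T\subset K$ be a maximal torus containing the image of $\lambda$. Right multiplication by $\mathbb T$ commutes with the $\mathbb G_m$-action, so its action on $J$ is defined over all of $A$.

Let $F_y=\operatorname{Frac}\hat A_y$, with uniformizer $\pi_y$. Let $E_y\subset K(F_y)$ be generated by the root subgroups. The Bruhat decomposition gives $K(F_y)=E_y\mathbb T(F_y)$. We can therefore choose $e_y\in E_y$ and $\nu_y\in X_*(\mathbb T)$, both trivial where $a$ does not vanish, such that
$$xe_y\nu_y(\pi_y)\in J(\hat A_y).$$
The group $E_y$ contains the images of all coroots. So we may change $\nu_y$ by any element of the coroot lattice $Q^\vee$. Put
$$\Lambda=X_*(\mathbb T)/Q^\vee,\qquad\delta=\sum_y\nu_y\otimes[y]\in\Lambda\otimes\operatorname{Pic}A.$$

For a character $\chi$ of $K$, divide $\chi(x)$ by the form in (ii). The quotient lies in $F^\times$ and has divisor $-\sum_y\langle\chi,\nu_y\rangle y$. Thus every element of $\operatorname{Hom}(\Lambda,\mathbb Z)$ kills $\delta$. The group $\operatorname{Pic}A$ is a quotient of a Jacobian, so it is divisible and $\Lambda_{\rm tors}\otimes\operatorname{Pic}A=0$. It follows that $\delta=0$.

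After multiplying $x$ by an element of $\mathbb T(F)$ and replacing $a$ by a multiple, we may therefore take every $\nu_y$ to be zero. Lemma 3.1 gives $J(A)\ne\emptyset$.

Finally, (i) says that all stabilizers act trivially on the automorphy factor $j^{\langle\chi,\lambda\rangle}\chi\circ\rho$. This factor then descends to a line bundle on $\operatorname{Spec}A$. In genus zero that bundle is trivial, which gives (ii). ∎

*Proof of Corollary 2.* Theorem B shows that $\rho$ must be inner. If $\Gamma$ is torsion-free, then $K=G$ and (i), (ii) hold for every $\lambda$. Taking $\lambda$ trivial gives the weight-zero statement.

Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and let $\rho$ be inner. By (6), $\rho(S)$ and $\rho(U)$ are conjugate in $K$ to elements $t_4,t_6$ of one maximal torus $\mathbb T$. They satisfy $t_4^2=t_6^3=\theta$. The homomorphisms
$$\mu_4\to\mathbb T,\quad i\mapsto t_4^{-1},\qquad\qquad\mu_6\to\mathbb T,\quad e^{\pi i/3}\mapsto t_6^{-1}$$
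agree on $\mu_2$. They extend to $\mu_{12}$, and then to a cocharacter $\lambda$. Since $j(S,i)=i$ and $j(U,e^{2\pi i/3})=e^{\pi i/3}$, condition (i) holds. The genus is zero, so (ii) holds too. ∎

## 6. The holomorphic isomorphism

Let $\Gamma$ have finite index in $\mathrm{SL}_2(\mathbb Z)$. At a cusp $g\infty$, with $g\in\mathrm{SL}_2(\mathbb Z)$, take the least $h>0$ such that $\gamma_0=g\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)g^{-1}\in\Gamma$.

If the eigenvalues of $\sigma(\gamma_0)$ have modulus one, write $\sigma(\gamma_0)=e^{2\pi i\Xi}$ with the eigenvalues of $\Xi$ in $[0,1)$. Polynomial growth then means that the function $\tilde f$ in (3) is holomorphic at $q=0$. For cusp-unipotent $\sigma$, it follows that $M_*^!(\sigma)=M_*(\sigma)[\Delta^{-1}]$.

**Lemma 6.1.** *If $\sigma$ is cusp-unipotent, the values of forms in $M_*(\sigma)$ span $V$ at every point of $\mathbb H$, and the values $\tilde f(0)$ span $V$ at every cusp.*

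*Proof.* The first assertion follows from Lemma 2.1.

Forms of weight $k$ are the sections of a vector bundle on the compact modular curve. Increasing $k$ by $12$ twists this bundle by a line bundle of positive degree. So for large $k$, the value of any local section at a cusp is attained by a global section.

If the cusp stabilizer is $\langle\gamma_0\rangle$, every holomorphic germ $\tilde f$ is a local section. Otherwise $\langle\gamma_0\rangle$ has index two in the stabilizer. The other coset acts on germs by $(-1)^k$ times an involution independent of $k$. Every germ is then the sum of a local section of even weight and one of odd weight. ∎

*Proof of Theorem C(1). Necessity.* Suppose (2) holds. Choose a homogeneous basis $f_1,\dots,f_d$ of $L(\rho)$, where $d=\dim\mathfrak g$. These forms are independent over $R=M[\Delta^{-1}]$, so their values form a basis of $\mathfrak g$ at a generic point. The identities
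$$(f_i|g)(\tau+nh)=\rho(\gamma_0)^n(f_i|g)(\tau),\qquad n\in\mathbb Z,$$
and polynomial growth force the eigenvalues of $\rho(\gamma_0)$ to have modulus one.

The Killing form of $L(\rho)$ over $M$ is the pointwise Killing form. By (2), its Gram determinant is a nonzero constant. This determinant is a constant multiple of $\det(f_1,\dots,f_d)^2$. So the weights sum to zero, and
$$\det(f_1|g,\dots,f_d|g)=e^{2\pi i\tau\operatorname{tr}\Xi/h}\det(\tilde f_1,\dots,\tilde f_d)$$
is a nonzero constant. Hence $\operatorname{tr}\Xi=0$, and $\Xi$ is nilpotent.

*Sufficiency.* The free module $L=L(\rho)$ has rank $d$. By Lemma 6.1, the Gram determinant of a homogeneous basis has no zeros on $\mathbb H$ or at the cusps. It is therefore a nonzero constant. Let $M_+$ be the ideal of forms of positive weight. The graded Lie algebra $\mathfrak g'=L/M_+L$ has nondegenerate Killing form, so it is semisimple.

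Lift the identity of $\mathfrak g'$ successively to graded homomorphisms $\mathfrak g'\to L/M_+^nL$. The obstructions lie in the degree-zero part of $H^2(\mathfrak g',M_+^nL/M_+^{n+1}L)$, which vanishes by Whitehead's lemma. In any fixed range of weights, $M_+^nL$ vanishes for large $n$. We thus obtain a graded homomorphism $\mathfrak g'\to L$.

By the graded Nakayama lemma, $\mathfrak g'\otimes M\to L$ is an isomorphism. Evaluation at a point shows that $\mathfrak g'\cong\mathfrak g$. ∎

*Proof of Theorem C(2).* Suppose $M$ is polynomial and $\rho$ is cusp-unipotent. We use the argument of [Go]. As a $\mathbb C[E_4,E_6]$-module, $L(\rho)$ is the module of forms for the induced representation of $\mathrm{SL}_2(\mathbb Z)$. The eigenvalues of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in that representation have modulus one. Such a module is free of finite rank over $\mathbb C[E_4,E_6]$ [KM, Theorem 3.13]. So $L(\rho)$ has depth two over $M$, and is free by the Auslander–Buchsbaum formula. Now apply part (1).

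Conversely, suppose (2) holds for every cusp-unipotent $\rho$. Under a principal homomorphism $\mathrm{PGL}_2\to G$, the module $\mathfrak{sl}_2$ is a direct summand of $\mathfrak g$. Finitely generated graded projective $M$-modules are free. Hence:

$(*)$ *For every cusp-unipotent $\rho:\Gamma\to\mathrm{PGL}_2(\mathbb C)$, every graded direct summand of the module of holomorphic $\mathfrak{sl}_2$-valued forms is free.*

Let $m=[\mathrm{SL}_2(\mathbb Z):\Gamma]$, and let $\mu$ be the index of the image of $\Gamma$ in $\mathrm{PSL}_2(\mathbb Z)$. For a point $p$ of the compact modular curve, put $d_p=1/n$ at an elliptic point of order $n$, $d_p=1/2$ at an irregular cusp, and $d_p=1$ otherwise. Measure orders of vanishing in $\tau$, or in $q$ at a cusp. The valence formula in weight $k$ reads
$$\sum_pd_p\operatorname{ord}_pf=k\mu/12.$$
Call $p$ *good* if some form $f_p\in M$ has a simple zero at $p$ and no other zero. Its weight must be $k_p=12d_p/\mu$.

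It suffices to find distinct good points $p,p'$ with
$$mk_pk_{p'}=24.\tag{9}$$
Indeed, $M$ is finite over $\mathbb C[f_p,f_{p'}]$, since these forms have no common zero. It has rank $m$ over $\mathbb C[E_4,E_6]$. Comparing Hilbert series at $t=1$ shows that its rank over $\mathbb C[f_p,f_{p'}]$ is $mk_pk_{p'}/24=1$. Since a polynomial ring is normal, $M=\mathbb C[f_p,f_{p'}]$.

*Case $\mu>6$.* Regard the compact modular curve as an orbifold, with its elliptic points as orbifold points. Let $\Omega$ be its canonical bundle and $C$ the divisor of cusps. Sections of $\Omega(C)$ are forms of weight two, and $\deg\Omega(C)=\mu/6$.

Let $p$ be neither elliptic nor a cusp, and put $\mathcal N=\Omega(C-p)$. This bundle has positive degree. Since $H^1(\Omega(C))=0$, it has a connection with logarithmic poles along $C$. Let $\nabla_0$ be the induced connection on the $\mathfrak{sl}_2$-bundle
$$\mathcal V=\mathcal N\mathbf e\oplus\mathcal O\mathbf h\oplus\mathcal N^{-1}\mathbf f.$$
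Its residue at a cusp $s$ has the form $r_s\operatorname{ad}\mathbf h$.

Let $\varphi$ be the canonical section of $\mathcal N^{-1}\otimes\Omega(C)=\mathcal O(p)$. It is nonzero at every cusp. By Serre duality, $H^1(\mathcal N\otimes\Omega)=H^0(\mathcal N^{-1})^*=0$. So a section $\psi$ of $\mathcal N\otimes\Omega(C)$ can be given arbitrary values at the cusps. Choose it so that $r_s^2+\varphi(s)\psi(s)=0$ for every cusp $s$. Then
$$\nabla=\nabla_0+\operatorname{ad}(\psi\mathbf e+\varphi\mathbf f)$$
has nilpotent residues, and its monodromy $\rho$ is cusp-unipotent.

Near a cusp, a flat frame is a holomorphic frame of $\mathcal V$ times $\exp(\tau N)$, with $N$ nilpotent. Polynomial growth can therefore be tested in holomorphic frames of $\mathcal V$. So the module of $\mathfrak{sl}_2$-valued forms splits according to the three summands of $\mathcal V$.

Up to a shift of weight, the summand for $\mathcal N$ is the ideal $I_p\subset M$ of forms vanishing at $p$. By $(*)$, this ideal is principal. In large weights divisible by $12$, it contains forms with a simple zero at $p$, and forms that are nonzero at any other prescribed point. Its generator therefore shows that $p$ is good.

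Thus $12/\mu$ is an integer, so $\mu=12$ and $k_p=1$. There is a form of odd weight, so $m=24$. Any two such points $p$ satisfy (9).

*Case $\mu\le6$.* Let $\chi$ be a character of $\Gamma$ of finite order, trivial on unipotent elements. Apply $(*)$ to $\operatorname{diag}(\chi,1)$. The module $M_*(\chi)$ is free of rank one, and its generator has no zeros by Lemma 6.1. The generator therefore has weight zero and is constant. Hence $\chi=1$.

By the standard presentation of a Fuchsian group, the genus is zero and the numbers $e_2,e_3$ of elliptic points are at most one. With $e_\infty$ cusps, the genus formula gives $\mu=6e_\infty+3e_2+4e_3-12$. Therefore
$$(\mu,e_2,e_3)\in\{(1,1,1),\ (3,1,0),\ (4,0,1),\ (6,0,0)\}.$$

Every $p$ with $k_p\in\mathbb Z$ is good. To see this, multiply $\Delta^{k_p}$ by a modular function that moves its whole divisor to $p$. The product vanishes to order $12$ there. A twelfth root has weight $k_p$ and a character of finite order. This character is trivial on unipotent elements, because the cusp expansions involve only integral powers of $q$. It is therefore trivial.

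It remains to choose two points.

- If $\mu=1$ or $3$, there is an elliptic point of order two, so $-I\in\Gamma$ and $m=\mu$. We find weights $(4,6)$ and $(2,4)$ respectively.
- If $\mu=4$, we find weights $(1,3)$, and hence $m=8$.
- If $\mu=6$ and $-I\in\Gamma$, we find weights $(2,2)$, with $m=6$.
- If $\mu=6$ and $-I\notin\Gamma$, there is a nonzero meromorphic form of weight one. Its valence is $1/2$, so an irregular cusp exists. We find weights $(1,2)$, with $m=12$.

In every case (9) holds. ∎
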